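\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\def\A{\mathcal A}
\def\CC{\mathcal C}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\ii{\mathrm i}

\begin{document}

\title[Antisymmetric matrices and particles with a wall]{Antisymmetric random matrices and particles with a wall: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defosseux showed that the rightmost particle of a blocking and pushing model with a wall evolves like the largest eigenvalue of a random walk on antisymmetric matrices. We give a short proof. Taking a minor commutes with making a step of the walk, and the particle rule appears when this relation is evaluated at a truncated spectrum. The identity is obtained along every space-like path.
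\vspace{0.3cm}\\
{\sc R\'esum\'e.} Defosseux a identifi\'e en loi la derni\`ere particule d'un mod\`ele avec mur et la plus grande valeur propre d'une marche al\'eatoire de matrices antisym\'etriques. Nous en donnons une preuve courte, par troncature du spectre, valable le long de tout chemin de type espace.
\end{abstract}
\maketitle

\section{Interacting particles model}

Fix $k\ge1$. The model of \cite{Def11} consists of particles $X_1(n)\le\dots\le X_k(n)$ on $\R_+$, $n\in\N$, which start from the origin. The wall is represented by $X_0(n)=0$. The motion is driven by independent exponential variables $\xi^-(i,n)$ and $\xi^+(i,n)$ of mean $1$, and each unit of time has two halves.

\noindent\underline{Blocking.} Particle $i$ moves left by $\xi^-(i,n)$, but stops if it reaches the place that particle $i-1$ occupied at time $n-1$:
$$X_i(n-\tfrac12)=\max\big(X_{i-1}(n-1),\,X_i(n-1)-\xi^-(i,n)\big).$$
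\underline{Pushing.} Particle $i$ is carried along if particle $i-1$ overtakes it, and then moves right by $\xi^+(i,n)$:
$$X_i(n)=\max\big(X_{i-1}(n),\,X_i(n-\tfrac12)\big)+\xi^+(i,n).$$
We only use the resulting recursion: for $1\le i\le k$ and $n\ge1$,
\begin{equation}\label{rule}
X_i(n)=\max\big(X_{i-1}(n),\,X_{i-1}(n-1),\,X_i(n-1)-\xi^-(i,n)\big)+\xi^+(i,n).
\end{equation}

\section{Results}

Let $\A_m$ be the space of real antisymmetric $m\times m$ matrices. The elements of $\ii\A_m$ are Hermitian, and their spectrum is symmetric about $0$. Let $Y_1,Y_2,\dots$ be independent $(k+1)\times2$ matrices with independent real standard Gaussian entries, and put
$$M(n)=\sum_{l=1}^nY_l\,\omega\,Y_l^*\in\ii\A_{k+1},\qquad \omega=\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix}.$$
By the minor of order $m$ of a matrix we mean its upper left $m\times m$ block. We write $M^{(m)}(n)$ for that of $M(n)$, and $\Lambda_1^{(m)}(n)$ for its largest eigenvalue. In particular $\Lambda^{(1)}_1(n)=0$. The main result of \cite{Def11} is the following.

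\begin{theo}[Defosseux]\label{process}
The process $(X_k(n),n\ge0)$ is distributed as the process $(\Lambda_1^{(k+1)}(n),n\ge0)$ of the largest eigenvalue of $M(n)$.
\end{theo}

That paper also proves that $(X_1(n),\dots,X_k(n))$ is distributed as $(\Lambda_1^{(2)}(n),\dots,\Lambda_1^{(k+1)}(n))$ for each fixed $n$. We obtain both statements at once. Call a \emph{space-like path} a sequence of sites going from $(k+1,0)$ to some $(1,T)$, $T\in\N$, by \emph{time steps} $(m,n)\to(m,n+1)$ and \emph{level steps} $(m,n)\to(m-1,n)$.

\begin{theo}\label{paths}
For every space-like path $\gamma$, the random vectors
$$\Lambda_\gamma=\big(\Lambda_1^{(m)}(n)\big)_{(m,n)\in\gamma}\quad\textrm{and}\quad X_\gamma=\big(X_{m-1}(n)\big)_{(m,n)\in\gamma}$$
are equal in law.
\end{theo}

Theorem \ref{process} and the fixed time identity follow by taking the paths through $(k+1,T)$, $T\in\N$.

The proof in \cite{Def11} takes the laws of the eigenvalues from \cite{Def10}, where they come from representation theory. It finds a $k\times k$ determinant for the transition density of the particles, and intertwines the two kernels through Gelfand--Tsetlin patterns by the computation that \cite{BFPSW} carries out for Brownian motions. It concludes with the criterion of Rogers and Pitman \cite{RP}. A second route is given by \cite{Def12}, in the spirit of Warren and Windridge \cite{WW}. There a dynamics with geometric jumps is built on whole patterns, its rows are shown to be Markov by a Pieri rule and intertwinings, and a scaling limit leads to the eigenvalues. For the model without a wall, see \cite{Joh,DW}.

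The proof below needs no transition density for the particles, no patterns, no Markov functions and no discrete approximation. It involves two consecutive minors and one time step, and the wall requires no separate treatment. Apart from the Cauchy--Binet identity, the only result quoted is Harish-Chandra's classical integral formula.

Several ingredients are known. Lemma \ref{markov} is a standard invariance argument; see \cite{Def10}, and \cite{FF} for space-like paths of Hermitian minors. The formulas of lemma \ref{kernels} are in \cite{Def10,Def11} (see also \cite{FN}), and we derive the first one by the Fourier method of \cite{FILZ}. The use of commuting kernels to link consecutive levels is due to Diaconis and Fill \cite{DF} and to Borodin and Ferrari \cite{BF}, who also work along space-like paths. Moving a path across one square at a time is the device of Fomin's growth diagrams \cite{Fom}. Our contribution is the truncation argument of lemma \ref{truncation} and proposition \ref{square}, which we have not met elsewhere.

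\section{Consequences}

Theorem \ref{paths} allows the label and the time to vary together in the diffusive limit noted in \cite{Def11}. Let $(B(t),t\ge0)$ be the process on $\ii\A_{k+1}$ whose entries above the diagonal are $\ii$ times independent standard Brownian motions.

\begin{prop}
Let $k+1\ge m_1\ge\dots\ge m_r\ge2$ and $0\le t_1\le\dots\le t_r$. As $n\to\infty$, the vector $\big(X_{m_j-1}([nt_j])/\sqrt{2n}\big)_{j\le r}$ converges in law to the vector whose $j^{\textrm{th}}$ entry is the largest eigenvalue of the minor of order $m_j$ of $B(t_j)$.
\end{prop}

Indeed, the sites $(m_j,[nt_j])$ lie on one space-like path. The entries of $-\ii Y_l\omega Y_l^*$ above the diagonal are centered and uncorrelated, with variance $2$. So the central limit theorem and the continuity of eigenvalues give the claim.

\section{Proofs}

Lemmas \ref{markov} and \ref{kernels} describe the spectra of the minors. Proposition \ref{square} finds the rule (\ref{rule}) in one square of the lattice of sites, and theorem \ref{paths} follows by induction on the number of squares.

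For $m\ge1$ we write $p=[m/2]$ and
$$\CC_m=\{x\in\R^p:x_1\ge\dots\ge x_p\ge0\},$$
with the convention $x_i=0$ for $i>p$. The set $\CC_1$ is a point, of Lebesgue measure one. The \emph{spectrum} of a matrix of $\ii\A_m$ is the vector of $\CC_m$ formed by its $p$ largest eigenvalues. That of $M^{(m)}(n)$ is denoted by $\Lambda^{(m)}(n)$.

A matrix with spectrum $x$ is conjugate under $O(m)$ to the block diagonal matrix $D(x)$ with blocks $x_1\omega,\dots,x_p\omega$, followed by a zero if $m$ is odd. Put $M_x=UD(x)U^*$, where $U$ is Haar distributed on $O(m)$. A random matrix is \emph{invariant} if conjugation by $O(m)$ preserves its law. Given that its spectrum is $x$, such a matrix is distributed as $M_x$.

\begin{defn}
Let $Y$ be an $m\times2$ standard Gaussian matrix independent of $U$. For $x\in\CC_m$, let $P_m(x,\cdot)$ be the law of the spectrum of $M_x+Y\omega Y^*$. For $m\ge2$, let $K_m(x,\cdot)$ be the law of the spectrum of the minor of order $m-1$ of $M_x$.
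\end{defn}

\begin{lem}\label{markov}
Along a space-like path, the spectra $\Lambda^{(m)}(n)$ form a Markov chain, which leaves level $m$ by the kernel $K_m$ and makes its time steps at level $m$ by the kernel $P_m$. This remains true if one adds to the whole walk an invariant matrix $M(0)$ independent of the $Y_l$. Moreover
\begin{equation}\label{commute}
K_mP_{m-1}=P_mK_m,\qquad m\ge2.
\end{equation}
\end{lem}

\proof Fix a site $(m,n)$ of the path and $V\in O(m)$. Conjugating the walk by $\mathrm{diag}(V,I)$ preserves its law and conjugates $M^{(m)}(n)$ by $V$. It does not change the spectra met up to $(m,n)$, since they belong to minors of order at least $m$. Hence, given these spectra, $M^{(m)}(n)$ is distributed as $M_x$ with $x=\Lambda^{(m)}(n)$. As $Y_{n+1}$ is independent of the walk up to time $n$, the next spectrum has law $K_m(x,\cdot)$ or $P_m(x,\cdot)$, according to the step. Finally, when $k+1=m$ and $M(0)=M_x$, both sides of (\ref{commute}) at $x$ give the law of $\Lambda^{(m-1)}(1)$. \qed

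\medskip
To compute the kernels, set $\langle A,B\rangle=\frac12\mathrm{tr}(AB)$ and
$$\Phi_m(x,\theta)=\E\,e^{\ii\langle M_x,D(\theta)\rangle},\qquad x,\theta\in\CC_m.$$
Let $s_m=\cos$ and $d_m(x)=\prod_{i<j\le p}(x_i^2-x_j^2)$ when $m$ is even. Let $s_m=\sin$ and $d_m(x)=x_1\cdots x_p\prod_{i<j\le p}(x_i^2-x_j^2)$ when $m$ is odd. Harish-Chandra's formula \cite{HC} for $O(m)$, $m\ge2$, states that for some constant $c_m\neq0$,
\begin{equation}\label{HC}
d_m(x)\,d_m(\theta)\,\Phi_m(x,\theta)=c_m\det\big(s_m(x_i\theta_j)\big)_{p\times p},\qquad x,\theta\in\CC_m.
\end{equation}
This is \cite[(1.3)--(1.4)]{FILZ} at an imaginary argument.

A finite signed measure $\mu$ on $\CC_m$ is determined by the integrals $\int\Phi_m(x,\theta)\mu(dx)$, for $\theta$ in the interior of $\CC_m$. Indeed, they give the Fourier transform of the invariant measure $\int\mathrm{Law}(M_x)\,\mu(dx)$ on a dense set, and $\mu$ is the image of this measure by the spectrum.

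For $x,z\in\CC_m$, let
$$G_m(x,z)=\det\big(g(x_i,z_j)\big)_{p\times p},\qquad g(a,b)=\tfrac12\big(e^{-|a-b|}+(-1)^me^{-(a+b)}\big).$$
For $y\in\CC_{m-1}$, write $y\preceq x$ if $x_{i+1}\le y_i\le x_i$ for $1\le i\le q$, where $q=[\frac{m-1}2]$.

\begin{lem}\label{kernels}
Let $m\ge2$. There is a constant $\kappa_m$ such that, for $x$ in the interior of $\CC_m$,
$$P_m(x,dz)=\frac{d_m(z)}{d_m(x)}\,G_m(x,z)\,dz,\qquad K_m(x,dy)=\kappa_m\frac{d_{m-1}(y)}{d_m(x)}\,1_{\{y\preceq x\}}\,dy.$$
\end{lem}

\proof We integrate $\Phi_m(\cdot,\theta)$, respectively $\Phi_{m-1}(\cdot,\theta)$, against both sides, for an interior point $\theta$.

We have $\langle Y\omega Y^*,D(\theta)\rangle=\sum_j\theta_j\delta_j$, where $\delta_j$ is the determinant of rows $2j-1$ and $2j$ of $Y$. The $\delta_j$ are independent, and conditioning on one row gives $\E\,e^{\ii u\delta_j}=(1+u^2)^{-1}$. Thus
$$\int P_m(x,dz)\,\Phi_m(z,\theta)=\Phi_m(x,\theta)\prod_{j=1}^p(1+\theta_j^2)^{-1}.$$
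On the other hand, the parity of $s_m$ gives
$$\int_0^\infty g(a,b)s_m(bu)\,db=\int_\R\tfrac12e^{-|a-b|}s_m(bu)\,db=\frac{s_m(au)}{1+u^2}.$$
By the Cauchy--Binet identity,
$$\int_{\CC_m}G_m(x,z)\det\big(s_m(z_i\theta_j)\big)\,dz=\det\big(s_m(x_i\theta_j)\big)\prod_{j=1}^p(1+\theta_j^2)^{-1}.$$
With (\ref{HC}), this proves the first formula.

The second one is trivial for $m=2$. Let $m\ge3$ and let $\theta$ be interior to $\CC_{m-1}$. Let $\bar\theta\in\CC_m$ be $\theta$, with a zero appended if $m$ is even. Since $D(\bar\theta)$ is $D(\theta)$ bordered by zeros,
$$\int K_m(x,dy)\,\Phi_{m-1}(y,\theta)=\Phi_m(x,\bar\theta).$$
On the other hand, integrating row by row, we get
\begin{align*}
\theta_1\cdots\theta_q\int_{y\preceq x}\det\big(s_{m-1}(y_i\theta_j)\big)\,dy
&=\pm\det\big(s_m(x_i\theta_j)-s_m(x_{i+1}\theta_j)\big)_{q\times q}\\
&=\pm\det\big(s_m(x_i\bar\theta_j)\big)_{p\times p},
\end{align*}
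with a sign depending only on $m$. To see the last equality, subtract from each row of the $p\times p$ matrix the next one. For odd $m$ we have $p=q$ and $s_m(x_{p+1}\theta_j)=0$, and for even $m$ the last column consists of ones. As $d_m(\bar\theta)=\theta_1\cdots\theta_q\,d_{m-1}(\theta)$, formula (\ref{HC}) gives the result with $\kappa_m=\pm c_m/c_{m-1}$. \qed

\medskip
We come to the truncation. Fix $m\ge2$, and write $d=d_m$ and $G=G_m$. For a bounded measurable function $f$ on $\CC_{m-1}$, put
$$Lf(x)=\kappa_m\int_{y\preceq x}d_{m-1}(y)f(y)\,dy,\qquad x\in\CC_m,$$
so that $Lf=d\cdot K_mf$ in the interior. For $t>0$, let $\chi_t(y)=1_{\{y_1\le t\}}$, and let $x\wedge t\in\CC_m$ have coordinates $\min(x_i,t)$. If $x_2\ge t$, the first two coordinates of $x\wedge t$ coincide, and therefore
\begin{equation}\label{vanish}
Lf(x\wedge t)=0\quad\textrm{and}\quad G(x\wedge t,\cdot)=0\qquad\textrm{when }x_2\ge t.
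\end{equation}

\begin{lem}\label{truncation}
Let $t>0$ and $x,z\in\CC_m$, with $x$ interior in {\rm(\ref{T2})}. Then
\begin{align}
L(\chi_tf)(x)&=Lf(x\wedge t),\label{T1}\\
LP_{m-1}f(x\wedge t)&=\int_{\CC_m}G(x\wedge t,z)\,Lf(z)\,dz,\label{T2}\\
e^{-(x_1-t)^+}G(x\wedge t,z)&=e^{-(z_1-t)^+}G(x,z\wedge t).\label{T3}
\end{align}
\end{lem}

\proof If $x_2\ge t$, both sides of (\ref{T1}) and of (\ref{T2}) are zero. Suppose $x_2<t$. Then (\ref{T1}) holds because the conditions $y\preceq x$ and $y_1\le t$ together mean $y\preceq x\wedge t$. If $x$ is interior, so is $x\wedge t$, and (\ref{T2}) is the relation (\ref{commute}) at this point, multiplied by $d(x\wedge t)$.

For $b\le t$ we have $g(a,b)=e^{-(a-t)^+}g(\min(a,t),b)$. Taking these factors out of the rows gives
$$G(x,z\wedge t)=e^{-(x_1-t)^+}G(x\wedge t,z\wedge t),$$
because only the first row is affected if $x_2<t$, and both sides vanish by (\ref{vanish}) otherwise. Since $G$ is symmetric, also $G(x\wedge t,z)=e^{-(z_1-t)^+}G(x\wedge t,z\wedge t)$. These two equalities give (\ref{T3}). \qed

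\begin{prop}\label{square}
Let $x\in\CC_m$, and let $x'$ be the spectrum of $M'=M_x+Y\omega Y^*$. Let $y$ and $y'$ be the spectra of the minors of order $m-1$ of $M_x$ and $M'$. Let $\xi^-,\xi^+$ be exponential variables of mean $1$, independent of each other and of $(U,Y)$. Then
$$(y',\,x_1')\quad\textrm{and}\quad\big(y',\ \max(y_1',\,y_1,\,x_1-\xi^-)+\xi^+\big)$$
are equal in law.
\end{prop}

\proof For fixed $U,Y,\xi^\pm$, both pairs are continuous functions of $x$. So we may assume that $x$ is interior. By lemma \ref{markov}, the law of $(y,y')$ is $K_m(x,dy)P_{m-1}(y,dy')$, and that of $(x',y')$ is $P_m(x,dx')K_m(x',dy')$. Put $W=\max(y_1',y_1,x_1-\xi^-)$, fix a bounded measurable $f$, and let
$$H(t)=\E\big(f(y');\,x_1'\le t\big),\qquad F(t)=\E\big(f(y');\,W\le t\big).$$
By lemma \ref{kernels},
$$H(t)=\int_{z_1\le t}\rho(z)\,dz,\qquad\textrm{where }\ \rho(z)=\frac{G(x,z)\,Lf(z)}{d(x)}.$$
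Thus $H(t)=\int_0^th(r)\,dr$, where $h(r)$ is the integral of $\rho(r,z_2,\dots,z_p)$ over $r\ge z_2\ge\dots\ge z_p\ge0$ (and $h=\rho$ if $p=1$).

The event $\{x_1-\xi^-\le t\}$ has probability $e^{-(x_1-t)^+}$. Hence, for $t>0$,
\begin{align*}
F(t)&=\frac{e^{-(x_1-t)^+}}{d(x)}\,L\big(\chi_t\,P_{m-1}(\chi_tf)\big)(x)\\
&=\frac{e^{-(x_1-t)^+}}{d(x)}\int_{\CC_m}G(x\wedge t,z)\,Lf(z\wedge t)\,dz&&\textrm{by (\ref{T1}), (\ref{T2}), (\ref{T1}),}\\
&=\int_{\CC_m}e^{-(z_1-t)^+}\rho(z\wedge t)\,dz&&\textrm{by (\ref{T3}).}
\end{align*}
The region $z_1\le t$ contributes $H(t)$ to the last integral. In the region $z_1>t$, the integrand vanishes by (\ref{vanish}) unless $z_2<t$, and then $z\wedge t=(t,z_2,\dots,z_p)$. So this region contributes $h(t)\int_t^\infty e^{-(z_1-t)}dz_1=h(t)$. We have shown that
$$F=H+h.$$
Thus $(e^tH)'=e^tF$ almost everywhere. As $H(0)=0$ and $W\ge0$,
$$H(t)=\int_0^te^{-u}F(t-u)\,du=\E\big(f(y');\,W+\xi^+\le t\big).$$
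Since $f$ and $t$ are arbitrary, the two laws agree. \qed

\medskip
\noindent\emph{Proof of theorem \ref{paths}.} We use induction on the area below $\gamma$, that is, on the number of pairs formed by a time step and a later level step. If the area is zero, every site has $n=0$ or $m=1$, and $\Lambda_\gamma=X_\gamma=0$.

Otherwise $\gamma$ contains three consecutive sites $(m,n-1)$, $(m,n)$, $(m-1,n)$. Replacing the middle one by $(m-1,n-1)$ gives a path $\gamma^-$ of smaller area. For a vector $v$ indexed by $\gamma^-$, let $\Theta(v,a,b)$ be the vector indexed by $\gamma$ which agrees with $v$ at the common sites and whose entry at $(m,n)$ is
$$\max\big(v_{m-1,n},\,v_{m-1,n-1},\,v_{m,n-1}-a\big)+b.$$

By (\ref{rule}), $X_\gamma=\Theta\big(X_{\gamma^-},\xi^-(m-1,n),\xi^+(m-1,n)\big)$. These two jumps are independent of $X_{\gamma^-}$, because every site of $\gamma^-$ has level less than $m$ or time less than $n$.

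For the matrices we apply lemma \ref{markov} to both paths. Condition on the spectra up to the site $(m,n-1)$, and call the last one $x$. In the notation of proposition \ref{square}, the next two spectra are distributed as $(x',y')$ along $\gamma$, and as $(y,y')$ along $\gamma^-$. The remaining ones are generated from $y'$ by the same kernels along both paths. The proposition therefore shows that $\Lambda_\gamma$ has the law of $\Theta(\Lambda_{\gamma^-},\xi^-,\xi^+)$, with $\xi^\pm$ independent exponential variables of mean $1$, independent of the walk.

By induction $\Lambda_{\gamma^-}$ and $X_{\gamma^-}$ are equal in law. Hence so are $\Lambda_\gamma$ and $X_\gamma$. \qed

\section{Concluding remarks}

The initial condition was only used for the path of area zero. So theorem \ref{paths} still holds if an independent invariant matrix $M(0)$ is added to the walk, provided the particles start from $X_i(0)=\Lambda_1^{(i+1)}(0)$.

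The theorem does not extend to the joint law over all sites when $k\ge2$. We always have $X_2(2)\ge X_1(1)$. However, exchanging the columns of $Y_1$ changes the sign of $Y_1\omega Y_1^*$, so the second increment can nearly cancel the first, and $\Lambda_1^{(3)}(2)<\Lambda_1^{(2)}(1)$ with positive probability. This is why proposition \ref{square} compares the two pairs only after $y$ has been integrated out.

\end{document}
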